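\documentclass[10pt,conference]{IEEEtran}
\renewcommand\thesection{\arabic{section}}
\renewcommand\thesubsection{\thesection.\arabic{subsection}}
\renewcommand\thesectiondis{\arabic{section}}
\renewcommand\thesubsectiondis{\thesectiondis.\arabic{subsection}}
\usepackage{times,amsmath,amssymb,cite,algorithm,algorithmic}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\square$\par\smallskip}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ceiling}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\dbf}{\mathit{dbf}}
\newcommand{\rbf}{\mathit{rbf}}
\newcommand{\hp}{\mathit{hp}}
\newcommand{\X}{{\bf X}}
\title{Approximation Schemes for Partitioned Multiprocessor Scheduling
  of Sporadic Real-Time Tasks}
\author{Claude}
\date{Autonomous unpublished manuscript}

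\begin{document}
\maketitle

\begin{abstract}
  Under partitioned scheduling, every real-time task is bound to one of
  $M$ identical processors. This paper asks how closely an efficient
  algorithm can approach the best partition of a sporadic task system
  with arbitrary deadlines. For fixed priorities, only constant speedup
  factors were known. For earliest-deadline-first (EDF) scheduling, the
  known approximation schemes take polynomial time if the ratio
  $D_{\max}/D_{\min}$ of the relative deadlines is constant, and
  quasi-polynomial time if it is polynomially bounded. We show, for both
  policies and every fixed $\epsilon>0$, that speed $1+\epsilon$ on the
  same $M$ processors can be achieved in time
  $2^{O((\log\log (D_{\max}/D_{\min}))^3)}$ times a polynomial in the
  input length. This is polynomial even when the ratio is
  quasi-polynomially large, and it is quasi-polynomial for every input.
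  We also give a randomized algorithm that takes polynomial time for
  every input and uses at most $(1+\epsilon)M$ processors of speed
  $1+\epsilon$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Recurring real-time computations are commonly described by sporadic
tasks \cite{Mok83}. Such a task $\tau_i$ releases jobs at least $T_i$
time units apart, and each job needs up to $C_i$ units of execution
within $D_i$ time units. Deadlines are \emph{implicit} if $D_i=T_i$ for
all tasks, \emph{constrained} if $D_i\le T_i$ for all tasks, and
\emph{arbitrary} in general.

We consider the two standard preemptive policies. Earliest-deadline-first
(EDF) is optimal on one processor. Fixed-priority (FP) scheduling gives
all jobs of a task the same priority. The deadline-monotonic (DM) order
is an optimal priority order for constrained deadlines \cite{LW82}, but
not for arbitrary deadlines \cite{Aud93}.

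A \emph{partitioned} schedule assigns each task to one of $M$ identical
processors. Deciding whether a feasible partition exists is strongly
${\cal NP}$-hard, so algorithms are compared by the processor speed they
need. Most results concern the greedy deadline-monotonic partitioning of
Baruah, Fisher, and Baker \cite{BF05,FBB06}. For FP, Chen \cite{Chen15}
proved speedup factors $2.84306$ for constrained deadlines and
$3-\frac1M$ for arbitrary deadlines. He also showed that exact
schedulability tests do not reduce these factors asymptotically if the
fitting strategy is arbitrary, and he left better strategies open. For
EDF, the corresponding factors are about $2.538$ \cite{Han18,Liu21} and
$3-\frac1M$ \cite{CC11}.

This raises the question of whether any constant loss is necessary.
Speed $1+\epsilon$ has been achieved only in special cases. For EDF, there
are polynomial-time approximation schemes (PTASes) when $M$ is constant
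\cite{MRSW15} and when the ratio $D_{\max}/D_{\min}$ of the largest to the
smallest relative deadline is constant \cite{CC12}; see also
\cite{Baruah11}. Bansal et al.\ \cite{Bansal14} gave a scheme that takes
quasi-polynomial time when this ratio is polynomially bounded. For FP
with implicit deadlines, Eisenbrand and Rothvo{\ss} \cite{ER08} obtained
speed $1+\epsilon$ on $(1+\epsilon)M+1$ processors. To our knowledge, no
approximation scheme was known for partitioned FP scheduling with
constrained or arbitrary deadlines. A survey of these results is given in
\cite{CBCB18}.

\begin{table*}[t]
  \centering
  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{|l|l|l|l|l|l|}
    \hline
    policy & deadlines & speed & processors & running time & reference\\
    \hline
    FP & constrained / arbitrary & $2.84306$ / $3-\frac1M$ & $M$ &
      polynomial & \cite{Chen15}\\
    EDF & constrained / arbitrary & $2.538$ / $3-\frac1M$ & $M$ &
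      polynomial & \cite{Liu21,CC11}\\
    \hline
    FP & implicit & $1+\epsilon$ & $(1+\epsilon)M+1$ & polynomial &
      \cite{ER08}\\
    EDF & arbitrary & $1+\epsilon$ & $M$ &
      polynomial if $\Lambda=O(1)$ & \cite{CC12}\\
    EDF & arbitrary & $1+\epsilon$ & $M$ &
      quasi-polynomial if $\Lambda=O(\log|I|)$ & \cite{Bansal14}\\
    \hline
    FP, EDF & arbitrary & $1+\epsilon$ & $M$ &
      $2^{O(\log^3\Lambda)}|I|^{O(1)}$ & Theorem~\ref{thm:exact}\\
    FP, EDF & arbitrary & $1+\epsilon$ & $(1+\epsilon)M$ &
      polynomial (randomized) & Theorem~\ref{thm:extra}\\
    \hline
  \end{tabular}
  \caption{Partitioned scheduling when $M$ is part of the input. Here
    $|I|$ is the input length and
    $\Lambda=2+\log_2(D_{\max}/D_{\min})$. The first two rows hold even
    against schedules with migration. The other rows compare with the best
    partition.}
  \label{tab:summary}
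\end{table*}

{\bf Our Contributions:} Let $|I|$ be the binary input length, and let
$\Lambda=2+\log_2(D_{\max}/D_{\min})$. Suppose that the tasks can be
partitioned onto $M$ processors of speed $1$. For FP and for EDF, with
arbitrary deadlines and any fixed $\epsilon>0$, we prove the following
(see Table~\ref{tab:summary}).
\begin{itemize}
\item A partition onto $M$ processors of speed $1+\epsilon$ can be found
  in time $2^{O(\log^3\Lambda)}|I|^{O(1)}$ (Theorem~\ref{thm:exact}). This
  is a PTAS whenever
  $\log(D_{\max}/D_{\min})\le 2^{O(\log^{1/3}|I|)}$. In particular, it
  is a PTAS when the deadlines have polylogarithmically many bits,
  whatever the periods and execution times are. The time is
  quasi-polynomial for all inputs.
\item A partition onto at most $(1+\epsilon)M$ processors of speed
  $1+\epsilon$ can be found in randomized polynomial time for all inputs
  (Theorem~\ref{thm:extra}).
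\end{itemize}

We start from a known observation: at a given time scale, tasks with
much shorter deadlines matter only through their utilization
\cite{AS04,ER08,MRSW15,Bansal14}. The obstacle is that utilization
accumulates over all scales, and so do rounding errors. One therefore has
to distinguish a growing number of processor types. Counting the
processors of every type puts this number into the exponent of $M$.

Our main idea is to round these \emph{counts}, without changing the
number of processors (Lemma~\ref{lem:family}). Such a rounding can
greatly overestimate the load of a few processors. We show that the damage
can be repaired by exchanging parts of the workload between processors.
The repair is analyzed with an exponential potential, a standard tool in
load balancing \cite{Aspnes97}. The bundling of small tasks is classical
in approximation schemes for makespan problems, which go back to
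\cite{HS87}. Dynamic programming over a balanced split of a line is also
standard; see \cite{Hwang26} for a recent use with a fixed number of
machines.

\section{System Models and Preliminary Results}
\label{sec:model}

\subsection{Task and Platform Model}

The input consists of a set ${\bf T}$ of $N$ independent sporadic tasks
$\tau_i=(C_i,T_i,D_i)$ with positive rational parameters, and a number
$M\le N$. A processor of speed $s$ executes a job of $\tau_i$ in time
$C_i/s$. We write $U_i=C_i/T_i$ and $U(\X)=\sum_{\tau_i\in\X}U_i$. We
assume $C_i\le\min\{D_i,T_i\}$, which is necessary for schedulability at
speed $1$.

\subsection{Problem Definition}

Fix one of the policies FP and EDF. A set $\X\subseteq{\bf T}$ is
\emph{schedulable at speed $s$} if it always meets its deadlines on one
processor of speed $s$. For FP, this means that some priority order does
so, and our algorithms output such orders. A partition of ${\bf T}$ is
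\emph{feasible at speed $s$} if all of its parts are schedulable at speed
$s$.

We compare with the best partition under the same policy. No partitioning
algorithm can have a factor close to $1$ against schedules with
migration. For example, $M+1$ tasks with $C_i=M$ and $D_i=T_i=M+1$ are
feasible at speed $1$ with migration, but every partition needs speed
$\frac{2M}{M+1}$.

\subsection{Exact Schedulability Tests}

For $t>0$, the demand bound and request bound functions are
\[
\dbf_i(t)=\max\left\{0,\floor{\tfrac{t-D_i}{T_i}}+1\right\}C_i,\quad
\rbf_i(t)=\ceiling{\tfrac{t}{T_i}}C_i .
\]
Both are at most $C_i+U_it$. Moreover, $\dbf_i(t)\ge U_i(t-D_i)$,
$\rbf_i(t)\ge U_it$, and $\rbf_i$ is subadditive.

Under EDF, $\X$ is schedulable at speed $s$ if and only if
$\sum_{\tau_i\in\X}\dbf_i(t)\le st$ for all $t>0$ \cite{BMR90}.

Under FP, let $\hp(k)$ be the set of tasks with higher priority than
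$\tau_k$, and let $d_{k,h}=(h-1)T_k+D_k$. By the test of Lehoczky
\cite{Leh90}, $\tau_k$ meets its deadlines if and only if every job
$h\ge1$ has a \emph{witness} $t\in(0,d_{k,h}]$ with
\begin{equation}
  \label{eq:fp}
  hC_k+\sum_{\tau_i\in\hp(k)}\rbf_i(t)\le st .
\end{equation}
The test is usually stated only for the $n$ jobs in the first busy window.
This is equivalent, because adding the length of that window to a witness
of job $h$ gives a witness of job $h+n$. We will use three consequences.

\smallskip
\noindent{\bf (F1)} \emph{A witness can be chosen larger than
$d_{k,h}/2$.} Indeed, Eq.~\eqref{eq:fp} is preserved when $t$ is doubled.

\smallskip
\noindent{\bf (F2)} \emph{If $\X$ is schedulable at speed $s$, then so are
its subsets, $U(\X)\le s$, and $\sum_{\tau_i\in\X:D_i\le t}C_i\le st$ for
all $t>0$. Under FP, also $C_k+\sum_{\tau_i\in\hp(k)}C_i\le sD_k$.}

\smallskip
\noindent{\bf (F3)} \emph{Under FP, $\tau_k$ meets its deadlines if
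$\rbf_k(t)+\sum_{\tau_i\in\hp(k)}\rbf_i(t)\le st$ for some
$t\in(0,D_k]$.} To see this, let $n=\ceiling{t/T_k}$ and
$j=\ceiling{h/n}$. Then $jt\le D_k+(j-1)nT_k\le d_{k,h}$, and $jt$
satisfies Eq.~\eqref{eq:fp} by subadditivity.

\smallskip
We also need the following result on integer programs.

\begin{theorem}[Eisenbrand and Weismantel \cite{EW20}]
  \label{thm:ilp}
  Let $A\in\mathbb{Z}^{m\times n}$ have entries of absolute value at most
  $\Delta$, and let $b\in\mathbb{Z}^m$. In time
  $O(m\Delta)^m\cdot\|b\|_1\cdot n$, one can find
  $x\in\mathbb{Z}_{\ge0}^n$ with $Ax=b$ or assert that there is none.
\end{theorem}

\section{Layered Schedulability Tests}
\label{sec:layers}

This section derives an approximate test that has the same form for FP
and EDF. The later sections do not depend on the policy.

Let $q\ge100$ be a sufficiently large integer, chosen depending on
$\epsilon$, and let $\delta=1/q$. The constants hidden in error terms such
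as $O(\delta)$ are absolute. All other constants may depend on $q$.

\subsection{Priorities and Rounding}

We first show that priorities can be made almost deadline-monotonic. The
proof assigns the lowest priority first, as in \cite{Aud93}.

\begin{lemma}
  \label{lem:order}
  If $\X$ is schedulable under FP at speed $s$, then it is schedulable at
  speed $(1+\delta)s$ with an order in which $\tau_i\in\hp(k)$ implies
  $D_i\le qD_k$.
\end{lemma}
\begin{proof}
  Let $\tau_k$ be lowest in a feasible order, and let $\tau_j$ have the
  largest deadline. If $D_j\le qD_k$, keep $\tau_k$ lowest. Otherwise,
  (F2) gives
  $\sum_{\tau_i\in\X}\rbf_i(D_j)\le sD_k+sD_j\le(1+\delta)sD_j$, so
  $\tau_j$ can be made lowest by (F3). The other tasks are still
  schedulable at speed $s$, and we repeat the argument for them.
\end{proof}

Scale time so that $D_{\min}=q$. \emph{Layer} $\ell$ consists of the tasks
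with $q^\ell\le D_i<q^{\ell+1}$. Let $L=2^H$ be the smallest power of two
such that all tasks lie in layers $1,\ldots,L-2$. Then $L=O(\Lambda)$. We
write $\X_\ell$ and $\X_{\le\ell}$ for the tasks of $\X$ in layer $\ell$
and in the layers up to $\ell$, respectively.

The \emph{grid} consists of the numbers $aq^j$ with integers $j$ and
$q\le a<q^2$. Consecutive grid values differ by a factor of at most
$1+\delta$. We modify each task $\tau_i$ of layer $\ell$ in three steps.
\begin{enumerate}
\item If $T_i<\delta^2D_i$, multiply $C_i$ and $T_i$ by
  $a_i=\floor{\delta^2D_i/T_i}$. Otherwise, let $a_i=1$.
\item If $T_i>Lq^{\ell+2}$, shorten $T_i$ to $Lq^{\ell+2}$.
\item Round $C_i$ up, and round $D_i$ and $T_i$ down, to the grid.
\end{enumerate}
The task stays in its layer, and now $q^{\ell-3}\le T_i\le Lq^{\ell+2}$.

\begin{lemma}
  \label{lem:round}
  If a set is schedulable at speed $s$ after these steps, then it is so
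  before them, with the same priorities. If it is schedulable at speed $1$
  before them, then it is schedulable at speed $1+O(\delta)$ afterwards.
\end{lemma}
\begin{proof}
  No step decreases $\dbf_i$ or $\rbf_i$. Steps 2 and 3 neither decrease
  $C_k$ nor increase $d_{k,h}$. In Step 1, a witness of the new job
  $\ceiling{h/a_k}$ is a witness of the old job $h$. This proves the first
  claim. For the second claim, we show that each step costs $O(\delta)$ in
  speed.

  Step 1 increases $\dbf_i$ and $\rbf_i$ by at most $\delta^2U_iD_i$, and
  $\dbf_i$ remains zero before $D_i$. Under EDF, the demand at time $t$
  thus grows by at most $\delta^2t$. Under FP, take the order of
  Lemma~\ref{lem:order}. For the new job $h$ of $\tau_k$, use a witness
  $t>D_k/2$ of the old job $(h-1)a_k+1$, which has the same deadline. The
  left side of Eq.~\eqref{eq:fp} grows by at most
  $\delta^2qD_k\le2\delta t$.

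  In Step 2, the execution times in layer $\ell$ sum to at most
  $2q^{\ell+1}$ by (F2). Hence the new utilizations $U_i'$ of all
  shortened tasks sum to at most $2\delta$. The functions $\dbf_i$ and
  $\rbf_i$ of such a task grow by at most $U_i't$, so all inequalities
  survive when the speed grows by $2\delta$. A shortened task still has
  $T_i\ge D_i$, so the witness of its first job suffices by (F3).

  Finally, dividing all deadlines and periods by $1+\delta$ and
  multiplying all execution times by $1+\delta$ costs a factor
  $(1+\delta)^2$ in speed. Step 3 changes no parameter by more than this.
\end{proof}

From now on, all tasks are rounded.

\subsection{Shapes and Local Tests}

Let $\gamma=\delta^{12}$. A task of layer $\ell$ is \emph{small} if
$C_i\le\gamma q^\ell$, and \emph{large} otherwise. Its \emph{class} is the
pair $(D_i,T_i)$, with $T_i$ replaced by $\infty$ if $T_i\ge q^{\ell+4}$.
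Each layer has at most $8q^4$ classes.

\begin{definition}
  A \emph{shape} of layer $\ell$ is a list of \emph{items}. Each item has
  a class and an execution time, and these times sum to at most
  $3q^{\ell+1}$. There are two sorts of items.
  \begin{itemize}
  \item The execution time of a \emph{single} is a grid value above
    $\gamma q^\ell$.
  \item The execution time of a \emph{pool} is a positive multiple of
    $\gamma q^\ell$. There is at most one pool per class.
  \end{itemize}
  Under FP, each item also has a \emph{tag} $(\ell',r)$ with
  $\ell'\in\{\ell,\ell+1\}$ and $r\in\{1,\ldots,6q/\gamma\}$. Tags are
  compared lexicographically, and smaller tags mean higher priority.

  A set of tasks of layer $\ell$ \emph{fits} the shape if its large tasks
  match the singles one-to-one in class and execution time, and its small
  tasks can be put into the pools of their classes without exceeding the
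  execution times of the pools. The unused execution time of a pool is its
  \emph{slack}.
\end{definition}

After dividing times by $q^\ell$ and subtracting $\ell$ from $\ell'$, all
layers have the same set of shapes, and this set has constant size.

We define $\dbf$, $\rbf$, and $d_{k,h}$ for items as for tasks. An item
with period $\infty$ has just one job. For tasks in layers $\ell-1$ and
above, replacing a period by $\infty$ as in the definition of classes does
not change $\dbf$ or $\rbf$ on $(0,q^{\ell+3}]$.

Let $\sigma_1,\ldots,\sigma_L$ be shapes, and let all other $\sigma_\ell$
be empty. The \emph{local test} of layer $\ell$ at speed $x$ is as
follows.

\smallskip
\noindent{\bf EDF:} For all $t\in[q^\ell,q^{\ell+1})$, the values
$\dbf(t)$ of the items of $\sigma_{\ell-1}$ and $\sigma_\ell$ must sum to
at most $xt$.

\smallskip
\noindent{\bf FP:} For an item $k$ of $\sigma_\ell$, let $W_k(t)$ be the
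sum of $\rbf(t)$ over the other items of
$\sigma_{\ell-1},\sigma_\ell,\sigma_{\ell+1}$ whose tags are at most that
of $k$.
\begin{itemize}
\item For each pool $k$, some $t\in[q^\ell/2,D_k]$ must satisfy
  $\rbf_k(t)+W_k(t)\le xt$.
\item For each single $k$ and each job $h$ with $d_{k,h}\le q^{\ell+3}$,
  some $t\in[q^\ell/2,d_{k,h}]$ must satisfy $hC_k+W_k(t)\le xt$.
\end{itemize}

Let $\varphi_\ell$ be the smallest non-negative multiple of $\delta$ at
which the test is passed. It depends only on
$\sigma_{\ell-1},\sigma_\ell,\sigma_{\ell+1}$, and it can be computed in
constant time. It does not increase when a shape is emptied, and it is zero
if $\sigma_{\ell-1}$ and $\sigma_\ell$ are empty. Our test for a set $\X$
at speed $s$ is
\begin{equation}
  \label{eq:test}
  U(\X_{\le\ell-2})+\varphi_\ell\le s
  \qquad\mbox{for }\ell=1,\ldots,L .
\end{equation}

\begin{lemma}
  \label{lem:sound}
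  If each $\X_\ell$ fits $\sigma_\ell$ and Eq.~\eqref{eq:test} holds, then
  $\X$ is schedulable at speed $s+8\delta$.
\end{lemma}
\begin{proof}
  The case $\ell=L$ gives $U(\X)\le s$. The execution times in
  $\X_{\le j}$ sum to at most $4q^{j+1}$. Hence, for $t\ge q^\ell/2$, the
  tasks in $\X_{\le\ell-2}$ contribute at most
  $(U(\X_{\le\ell-2})+8\delta)t$ to a sum of $\dbf$ or $\rbf$ values.

  Under EDF, adding the local test proves the demand condition on
  $[q^\ell,q^{\ell+1})$. There is no demand before time $q$. For
  $t\ge q^{L+1}$, the estimate with $\ell=L$ covers all tasks.

  Under FP, order the tasks by the tags of their items, breaking ties
  arbitrarily. For $\tau_k$ in layer $\ell$, we then have
  $\hp(k)\subseteq\X_{\le\ell+1}$. If $\tau_k$ is small, the test of its
  pool and the above estimate give (F3). If $\tau_k$ is large, they give a
  witness for every job with $d_{k,h}\le q^{\ell+3}$. For any later job,
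  take $t=d_{k,h}$. The left side of Eq.~\eqref{eq:fp} is then at most
  $U(\X)t+4q^{\ell+2}\le(s+4\delta)t$.
\end{proof}

\begin{lemma}
  \label{lem:complete}
  If $\X$ is schedulable at speed $s'\le3/2$, then there are shapes such
  that each $\X_\ell$ fits $\sigma_\ell$ and Eq.~\eqref{eq:test} holds
  with $s=s'+O(\delta)$. Each pool of $\sigma_\ell$ contains a task and
  has slack in $[3\gamma q^\ell,4\gamma q^\ell]$.
\end{lemma}
\begin{proof}
  Create a single for each large task, and a pool with the stated slack
  for each class that contains a small task. By (F2), the total execution
  time is at most $2q^{\ell+1}+32q^4\gamma q^\ell\le3q^{\ell+1}$. For
  $t\ge q^\ell/2$, the slacks in layers $\ell-1,\ell,\ell+1$ add at most
  \[
  24q^4\cdot4\gamma(2q+q^3)\,t\le\delta t
  \]
  to a sum of $\dbf$ or $\rbf$ values.

  Under EDF, each task in $\X_{\le\ell-2}$ has
  $\dbf_i(t)\ge(1-\delta)U_it$ for $t\ge q^\ell$. So the local test is
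  passed at speed $s'-U(\X_{\le\ell-2})+3\delta$.

  Under FP, take the order of Lemma~\ref{lem:order}. Represent each item
  by its task of lowest priority. If this task is $\tau_k$ in layer
  $\ell$, let $\ell'$ be the largest layer occurring in
  $\hp(k)\cup\{\tau_k\}$. Then $\ell'\in\{\ell,\ell+1\}$, and $\ell'$ does
  not decrease as the priority decreases. At most $6q/\gamma$ items share
  a value $\ell'$. Number them by $r$ in the order of their
  representatives.

  The tags now order the items as their representatives are ordered. So
  all tasks of the items counted in $W_k$ belong to $\hp(k)$. The tasks in
  $\X_{\le\ell-2}$ also belong to $\hp(k)$ by Lemma~\ref{lem:order}, and
  they contribute at least $U(\X_{\le\ell-2})t$ to Eq.~\eqref{eq:fp}. For
  a single, use the witnesses given by (F1). For a pool, use such a
  witness for the first job of its representative. The other tasks of the
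  pool belong to $\hp(k)$, and the representative itself has
  $\rbf(t)\le\gamma(2+q^3)t\le\delta t$. In both cases, the local test is
  passed at speed $(1+\delta)s'-U(\X_{\le\ell-2})+2\delta$.
\end{proof}

\section{Analysis for Exactly $M$ Processors}
\label{sec:exact}

By Section~\ref{sec:layers}, a processor passes through the layers with a
state of constant size, and it accumulates utilization on the way. We first
solve an abstract problem of this form, and then reduce partitioning to it.

\subsection{Balancing Walks}

\begin{definition}
  An instance of the \emph{walk problem} has a set $Q$ of states of
  constant size, $L=2^H$ layers, and a number $K\ge1$. Each layer $\ell$
  has an integer target vector $b_\ell$ of dimension $O(H^2)$ and a list
  of \emph{moves}. A move has a start state, an end state, a rational cost
  that is non-negative, and an integer vector whose entries have absolute
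  value $2^{O(H)}$.

  A \emph{walk} takes one move in each layer, and each move starts in the
  state in which the previous one ends. Its cost is the sum of the costs
  of its moves. A \emph{solution} consists of $K$ walks whose vectors in
  each layer $\ell$ sum to $b_\ell$.
\end{definition}

Let $\eta=\delta/(H+1)$. The \emph{labels} are the numbers
$c_j=\frac{\delta}{L}(1+\eta)^{j-1}$ for $j=1,\ldots,G$, where $c_G$ is
the first of them that is at least $2$. Thus $G=O(H^2)$ and $c_G\le3$. We
will use labels as upper bounds on the costs of partial walks. Let
\[
\lambda=q\ceiling{\log_2K+3}.
\]
For large $K$, the number of multisets of $K$ labels grows like $K^{G-1}$.
The following key lemma removes $G$ from the exponent of $K$.

\begin{lemma}
  \label{lem:family}
  In time $2^{O(H^3)}K^{O(1)}$, one can list a family ${\cal F}$ of
  multisets of labels with the following property. For all labels
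  $a_1\le\cdots\le a_k$ with $0\le k\le K$, the family contains a multiset
  $a_1'\le\cdots\le a_k'$ such that $a_i'\ge a_i$ for all $i$, and
  \begin{equation}
    \label{eq:prefix}
    \sum_{i=1}^{r}2^{\lambda a_i'}\le
    \left(1+\frac1L\right)\sum_{i=1}^{r}2^{\lambda a_i}
    \qquad\mbox{for all }r\le k .
  \end{equation}
\end{lemma}
\begin{proof}
  Let $z_j=2^{\lambda c_j}$ and $\mu=1/(2GL)$. Let $r_j$ be the number of
  indices $i$ with $a_i\le c_j$. The sum on the right side of
  Eq.~\eqref{eq:prefix} is
  \begin{equation}
    \label{eq:S}
    S(r)=rz_1+\sum_{j<G}(z_{j+1}-z_j)\max\{0,r-r_j\}.
  \end{equation}
  For $1\le j<G$, define the tolerance
  \[
  w_j=\mu S(r_j)/z_{j+1}.
  \]
  Let $e_j$ be the largest power of two that is at most $w_j+1$, and let
  $m_j$ be $r_j$ rounded down to a multiple of $e_j$. Then
  $r_j-m_j\le e_j-1\le w_j<2e_j$. Put $r_j'=\max\{m_1,\ldots,m_j\}$ for
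  $j<G$, and $r_G'=k$. This sequence is non-decreasing, and
  $r_j-w_j\le r_j'\le r_j$ for $j<G$. Let $a'$ be the multiset that has
  exactly $r_j'$ labels at most $c_j$. Then $a_i'\ge a_i$ for all $i$.

  {\bf Accuracy.} Replacing $r_j$ by $r_j'$ changes term $j$ of
  Eq.~\eqref{eq:S} only if $r>r_j'$. The increase is then at most
  $z_{j+1}w_j=\mu S(r_j)$, and
  \[
  S(r)\ge S(r_j')\ge S(r_j)-z_jw_j\ge S(r_j)/2 .
  \]
  So the total increase is at most $2G\mu S(r)=S(r)/L$. This proves
  Eq.~\eqref{eq:prefix}.

  {\bf Counting.} The multiset $a'$ is determined by $k$ and the pairs
  $(e_j,m_j)$. Since $w_j\le K$, each $e_j$ has at most
  $x=1+\log_2(K+1)$ possible values. Put $r_0=m_0=w_0=0$ and
  $\kappa_j=z_{j+1}/z_j$. As $S(r_j)=S(r_{j-1})+(r_j-r_{j-1})z_j$, we get
  \begin{align*}
    0\le r_j-m_{j-1}&\le r_j-r_{j-1}+w_{j-1}\\
    &\le\frac{S(r_j)}{z_j}=\frac{\kappa_jw_j}{\mu}
      <\frac{2\kappa_je_j}{\mu}.
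  \end{align*}
  Hence $m_j$ is a multiple of $e_j$ that lies between $m_{j-1}-e_j$ and
  $m_{j-1}+2\kappa_je_j/\mu$. Given $m_{j-1}$ and $e_j$, this leaves at
  most $3\kappa_j/\mu$ choices.

  Let ${\cal F}$ contain all multisets obtained from such choices. To list
  them, round each $\kappa_j$ up to a power of two. The product of the
  $\kappa_j$ telescopes to $z_G/z_1\le2^{3\lambda}=O(K^{3q})$. So the
  number of choices is at most
  \[
  (K+1)\cdot x^G\cdot(6/\mu)^G\cdot2^{3\lambda}.
  \]
  Since $x^G\le G!\,\exp(x)$, this is
  $2^{O(G\log(GL))}K^{O(1)}=2^{O(H^3)}K^{O(1)}$.
\end{proof}

A \emph{dyadic interval} is a set of layers obtained from
$\{1,\ldots,L\}$ by repeated halving. A \emph{table} assigns a multiset in
${\cal F}$ to each pair of states $(p,p')$, with $K$ labels in total. A
\emph{realization} of a table on an interval consists of $K$ partial walks
that meet the targets of these layers. Each of them carries a label that is
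at least its cost, and the labels of the partial walks from $p$ to $p'$ form
the multiset that the table assigns to $(p,p')$.

\begin{algorithm}[t]
  \caption{Balancing Walks}
  \label{alg:walks}
  \begin{algorithmic}[1]
    \footnotesize
    \FOR{each layer and each table}
    \STATE store the table with a realization on this layer, if one exists;
    \ENDFOR
    \FOR{each longer dyadic interval $J$, in order of length}
    \FOR{each table and each pair of tables stored for the halves of $J$}
    \STATE if the pair can be joined into the table, store the table for
    $J$ with the joined realization (keep one realization per table);
    \ENDFOR
    \ENDFOR
    \STATE return a realization stored for $\{1,\ldots,L\}$ with all labels
    at most $1+4\delta$, or report failure;
  \end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:walks} builds realizations from the bottom up. It solves
two sorts of integer programs.
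\begin{itemize}
\item For one layer, a variable counts the walks that take a given move
  with a given label, which must be at least the cost of the move. The
  equations prescribe $b_\ell$ and the $|Q|^2G$ multiplicities in the table.
\item To \emph{join} two tables into a third, a variable counts the walks
  that go from $p$ to $p'$ with label $c$ in the first half, go from $p'$ to
  $p''$ with label $c'$ in the second half, and receive a label
  $c''\ge c+c'$. The $3|Q|^2G$ equations prescribe the multiplicities in the
  three tables. Any solution tells us how to concatenate the two stored
  realizations.
\end{itemize}

\begin{theorem}
  \label{thm:walks}
  If the walk problem has a solution in which every walk costs at most $1$,
  then Algorithm~\ref{alg:walks} returns a solution in which every walk costs
  at most $1+4\delta$. Its running time is $2^{O(H^3)}$ times a polynomial in
  $K$, $\max_\ell\|b_\ell\|_1$, and the length of the instance.
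\end{theorem}
\begin{proof}
  There are fewer than $2L$ dyadic intervals and at most
  $|{\cal F}|^{|Q|^2}$ tables. Each integer program has $O(H^2)$ equations
  and coefficients of absolute value $2^{O(H)}$. So the running time follows
  from Lemma~\ref{lem:family} and Theorem~\ref{thm:ilp}.

  It remains to show that the algorithm does not fail. We gradually modify a
  solution with costs at most $1$. We maintain a division of the layers into
  dyadic intervals. Each walk has a \emph{charge} on each of these intervals,
  which is at least its cost there. Define
  \[
  \Phi=\sum_{\mbox{\scriptsize walks}}
  2^{\lambda\cdot(\mbox{\scriptsize total charge of the walk})}.
  \]
  Initially, the intervals are the single layers, and each charge is the cost
  plus $\delta/L$. Thus $\Phi\le K2^{\lambda(1+\delta)}$. We perform $H+1$
  rounds of the following steps, omitting the first step in the first round.

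  {\bf Merging.} Merge sibling intervals and add their charges. This does not
  change $\Phi$.

  {\bf Rounding.} Round every charge up to a label. As long as all total
  charges are at most $2$, this is possible and multiplies $\Phi$ by at most
  $2^{2\lambda\eta}$.

  {\bf Exchanging.} Treat the current intervals $J$ one after another. For each
  pair $(p,p')$, consider the $k$ walks that enter $J$ in state $p$ and leave it
  in state $p'$. Permuting their parts inside $J$ gives another solution. Let
  $a_1\le\cdots\le a_k$ be the charges of these parts. Give each walk the weight
  $2^{\lambda\cdot(\mbox{\scriptsize charge outside }J)}$, and number the walks
  so that their weights are $y_1\ge\cdots\ge y_k$. Assign the part with charge
  $a_i$ to walk $i$, and raise its charge to the label $a_i'$ from
  Lemma~\ref{lem:family}. With $y_{k+1}=0$, these walks now contribute
  \begin{align*}
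    \sum_{i=1}^{k}y_i2^{\lambda a_i'}
    &=\sum_{r=1}^{k}(y_r-y_{r+1})\sum_{i=1}^{r}2^{\lambda a_i'}\\
    &\le\left(1+\frac1L\right)\sum_{i=1}^{k}y_i2^{\lambda a_i}
  \end{align*}
  to $\Phi$. By the rearrangement inequality, the last sum is at most their
  previous contribution. So treating $J$ multiplies $\Phi$ by at most $1+1/L$.

  Fewer than $2L$ intervals are treated over all rounds, and
  $(1+1/L)^{2L}<8$. By induction over the steps, we have at all times
  \[
  \Phi\le8K\,2^{\lambda(1+\delta+2\eta(H+1))}\le2^{\lambda(1+4\delta)} .
  \]
  So every total charge stays at most $1+4\delta\le2$, which justifies each
  rounding step.

  After $J$ is treated, its charges form a table. Exchanges in the other
  intervals of the same round do not change the collection of charged partial
  walks inside $J$. If $J$ is one layer, these partial walks solve the first
  integer program. Otherwise, they are concatenations of the partial walks that
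  formed the tables of the two halves, and their charges have only been raised.
  So they solve the second integer program. By induction on the length of $J$,
  the algorithm stores this table for $J$. For $J=\{1,\ldots,L\}$, all of its
  labels are at most $1+4\delta$.
\end{proof}

\subsection{Bundling Tiny Tasks}

To apply Theorem~\ref{thm:walks}, we need to limit the number of tasks that a
processor receives in one layer. Let $P=O(H)$ bound the number of distinct
pairs $(D_i,T_i)$ in a layer, and let $\theta=\gamma/(5qPL)$. A task of layer
$\ell$ is \emph{tiny} if $C_i\le\theta^2q^\ell$.

For each pair $(D,T)$, we greedily pack its tiny tasks into \emph{bundles} of
total execution time at most $\theta q^\ell$. All bundles of the pair, except
possibly one, have total execution time at least $(1-\theta)\theta q^\ell$. We
treat each bundle as one small task $(\theta q^\ell,T,D)$. The bundles and the
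tasks that are not tiny are called \emph{objects}. Unpacking the bundles
preserves fitting and does not increase any utilization.

\begin{lemma}
  \label{lem:bundle}
  If the original tasks have a feasible partition onto $M$ processors of speed
  $1$, then the objects have a partition into $M$ sets, each of which fits shapes
  that satisfy Eq.~\eqref{eq:test} with $s=1+O(\delta)$. The shapes of layers
  $L-1$ and $L$ are empty.
\end{lemma}
\begin{proof}
  Take the shapes given by Lemmas~\ref{lem:round} and~\ref{lem:complete}. Suppose
  that the tiny tasks of a pair $(D,T)$ on a processor have total execution time
  $w\le2q^{\ell+1}$. Replace them by at most
  $\ceiling{w/((1-\theta)\theta q^\ell)}$ bundles of this pair. Summed over the
  processors, these numbers suffice to place all bundles.

  The execution time on the processor grows by at most
  $2\theta w+\theta q^\ell\le5q\theta q^\ell$ per pair, and it does not grow if
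  $w=0$. So it grows by at most $\gamma q^\ell/L$ in layer $\ell$, which the slacks
  absorb. The utilization grows by at most $\gamma q^3/L$ per layer, and hence by
  at most $\delta$ in total.
\end{proof}

The objects of a layer have $O(H)$ different execution times, so they have
$O(H^2)$ different parameter triples. A set that fits a shape contains at most
$3q/\theta^2=2^{O(H)}$ objects. We describe such a set by its \emph{content},
which is the vector of multiplicities of the triples. There are $2^{O(H^3)}$
contents per layer.

\subsection{The Approximation Scheme}

We can now prove the main result.

\begin{theorem}
  \label{thm:exact}
  Fix $\epsilon>0$ and one of the policies FP and EDF. There is a deterministic
  algorithm with running time $2^{O(\log^3\Lambda)}|I|^{O(1)}$ that, for any
  arbitrary-deadline task set, either returns a partition onto $M$ processors that
  is feasible at speed $1+\epsilon$, or correctly reports that no partition onto
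  $M$ processors is feasible at speed $1$.
\end{theorem}
\begin{proof}
  Eq.~\eqref{eq:test} restricts the utilization of every prefix of the layers,
  whereas a walk has only one cost. We therefore represent each processor by
  several walks that take over from each other.

  {\bf Segments.} Consider a set $\X$ from Lemma~\ref{lem:bundle}, so that
  $U(\X)\le2$. We cut the layers into \emph{segments}. Each layer with
  $U(\X_\ell)\ge\delta$ is a segment by itself. Each maximal run of other layers is
  cut whenever the utilization of its current segment reaches $\delta$. At most
  $2q$ segments have utilization at least $\delta$. Each of the others is last or
  is followed by such a segment. So there are at most $5q$ segments.

  The \emph{budget} of a segment is its utilization, rounded up to a positive
  multiple of $\delta^2$. Let $\beta_\ell$ be the budget of the segment that
  contains layer $\ell$. Let $v_\ell$ be the sum of the budgets of the segments that
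  start no later than layer $\ell$. A segment with several layers has utilization
  below $2\delta$, so $v_\ell\le U(\X_{\le\ell})+7\delta$. Put
  $v_\ell=\beta_\ell=\varphi_\ell=0$ for $\ell\le0$. Then, for a fixed value
  $s^*=1+O(\delta)$,
  \begin{equation}
    \label{eq:step}
    v_{\ell-3}+\varphi_{\ell-1}\le s^*\quad\mbox{and}\quad v_\ell\le s^*
  \end{equation}
  for $\ell=1,\ldots,L$.

  {\bf The walk instance.} A \emph{record} of layer $\ell$ is a triple
  $(\sigma_\ell,v_\ell,\beta_\ell)$ that consists of a shape and two multiples of
  $\delta^2$ in $[0,2]$. The shape must be empty if $\ell\ge L-1$, and the record is
  $(\emptyset,0,0)$ if $\ell\le0$. A \emph{working state} consists of the records of
  three consecutive layers. After the normalization of shapes, there is a constant
  number of working states.

  A \emph{step} in layer $\ell$ consists of records of the layers
  $\ell-3,\ldots,\ell$ that satisfy Eq.~\eqref{eq:step} and $\beta_\ell>0$, together
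  with a content that fits $\sigma_\ell$. The first three records are its old state,
  and the last three are its new state. Its cost is the utilization of the content
  divided by $\beta_\ell$. The step is \emph{continuing} if $v_\ell=v_{\ell-1}$ and
  $\beta_\ell=\beta_{\ell-1}$. It is \emph{opening} if
  $v_\ell=v_{\ell-1}+\beta_\ell$.

  We use $K=5qM$ walks and two more states, \emph{waiting} and \emph{done}. The
  moves of a layer $\ell\ge2$ are
  \begin{itemize}
  \item each continuing step, from its old state to its new state;
  \item each opening step, from waiting to its new state; and
  \item moves without cost or content from each working state to done, from waiting
    to waiting, and from done to done.
  \end{itemize}
  The target vector imposes two conditions. First, the contents sum to the objects
  of the layer. Second, for every working state $p$, the number of opening steps with
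  old state $p$ equals the number of moves from $p$ to done. Layer $1$ offers only the
  opening steps and the move from waiting to waiting. There, the second condition is
  replaced by the requirement that exactly $M$ opening steps are taken.

  {\bf Correctness.} If a feasible partition at speed $1$ exists, we use one walk for
  each segment of each processor, and let the remaining walks wait. Every walk then
  costs at most $1$. So Algorithm~\ref{alg:walks} does not fail, by
  Theorem~\ref{thm:walks}.

  Conversely, suppose that it returns a solution. In each layer $\ell\ge2$, match the
  opening steps with old state $p$ to the walks that move from $p$ to done. This links
  all steps into $M$ sequences, each with one step per layer and consistent records.
  Give the contents of each sequence to one processor. The contents of a walk with
  budget $\beta$ have utilization at most $(1+4\delta)\beta$. Hence
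  $U(\X_{\le\ell})\le(1+4\delta)v_\ell$ on every processor. By Eq.~\eqref{eq:step} and
  $\varphi_L=0$, Eq.~\eqref{eq:test} holds with $s=s^*+8\delta$.

  We unpack the bundles and apply Lemmas~\ref{lem:sound} and~\ref{lem:round}. The
  partition is feasible at speed $1+O(\delta)$, which is at most $1+\epsilon$ for large
  $q$. The running time follows from Theorem~\ref{thm:walks}, since
  $\|b_\ell\|_1\le N+M$ and $H=O(\log\Lambda)$.
\end{proof}

\begin{corollary}
  \label{cor:ptas}
  For FP and for EDF, the minimum speed at which a feasible partition onto $M$
  processors exists can be approximated within a factor $1+\epsilon$ in
  quasi-polynomial time. The time is polynomial if
  $\Lambda\le2^{O(\log^{1/3}|I|)}$. For constrained deadlines, the same holds for DM.
\end{corollary}
\begin{proof}
  Let $s_{\min}=\max_iC_i/\min\{D_i,T_i\}$. The minimum speed is at least $s_{\min}$.
  It is at most $2Ns_{\min}$, by (F3) with the DM order and $t=D_k$. Apply
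  Theorem~\ref{thm:exact} to a sufficiently fine geometric sequence of speeds in this
  range, and note that $\Lambda=O(|I|)$. The last claim follows from the optimality of
  DM \cite{LW82}.
\end{proof}

Unless ${\cal P}={\cal NP}$, the running time cannot be made polynomial in
$1/\epsilon$ as well. Indeed, when all deadlines and periods are equal, the problem is
the strongly ${\cal NP}$-hard makespan problem.

\section{Analysis for $(1+\epsilon)M$ Processors}
\label{sec:extra}

This section removes the factor $2^{O(\log^3\Lambda)}$ by allowing a few additional
processors. We cut the workload into short blocks that can be moved between processors,
and we track the utilization of each processor by a coarse random counter. Bundles are not
needed here. Let $q$ be a cube, and let $\xi=\delta^{1/3}$. By Lemma~\ref{lem:round}, we
may assume $U({\bf T})\le2M$.

\subsection{Blocks and Counters}

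A \emph{pattern} $\pi$ is an interval $[a,b]\subseteq[1,L-2]$ of at most $q^2$ layers,
with a shape for each of them. A \emph{block} with pattern $\pi$ is a possibly empty set
$B$ of tasks from these layers that fits the shapes, with slack at most $6\gamma q^\ell$ in
each pool of layer $\ell$.

Let $u(\sigma)$ be $3\delta^3$ plus the utilization of the items of $\sigma$ with finite
period. In one layer, the tasks in classes with period $\infty$ have utilization at most
$3\delta^3$. The slacks account for a utilization of at most $48q^7\gamma\le\delta^3$.
Hence
\begin{equation}
  \label{eq:u}
  u(\sigma_\ell)-4\delta^3\le U(B_\ell)\le u(\sigma_\ell).
\end{equation}
Let $g=\max\{0,\lfloor\sum_{\ell=a}^bu(\sigma_\ell)/\delta\rfloor-4\}$. This integer
depends only on $\pi$, and $g\delta\le U(B)\le(g+5)\delta$.

With empty shapes outside $[a,b]$, define
\[
\varphi(\pi)=\max_{a\le\ell\le b+2}\Big(\varphi_\ell+
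\sum_{a\le i\le\ell-2}u(\sigma_i)\Big).
\]
Suppose that a processor receives blocks whose intervals $[a,b+2]$ are disjoint, and that
each of them satisfies
\begin{equation}
  \label{eq:block}
  U(\mbox{earlier blocks on the processor})+\varphi(\pi)\le s .
\end{equation}
Then Eq.~\eqref{eq:test} holds. Indeed, two empty layers separate consecutive blocks, so
each local test involves only one block. Outside the intervals $[a,b+2]$ we have
$\varphi_\ell=0$, and the term $\ell=b+2$ of the last preceding block bounds the utilization.

Each processor will carry a counter in $\{0,\ldots,3q\}$ that estimates its utilization in
units of $\delta$. The \emph{advance} of a block $B$ is $g+5$ with probability
\[
f(B)=\frac{U(B)/\delta-g}{5},
\]
and $g$ otherwise. If the block finds the counter value $j$, which we call its \emph{entry},
then it \emph{lands} at $j$ plus its advance. Its \emph{error} is $\delta$ times its advance,
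minus $U(B)$.

\begin{lemma}
  \label{lem:random}
  Suppose that the advances of disjoint blocks are drawn independently, one after another.
  Before its advance is drawn, each block receives an entry and is put into a group, possibly
  depending on the earlier draws. Suppose that all possible landings are in
  $\{0,\ldots,3q\}$. Then both of the following hold with probability at least $1/2$.
  \begin{enumerate}
  \item At most $40\xi M$ groups have a total error of absolute value above $\xi$.
  \item For every $j$ and every prefix of the blocks, the number of landings at $j$ differs by
    at most $4q\sqrt M$ from the sum of the conditional probabilities of landing at $j$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The error of $B$ has mean zero and variance at most $25\delta^2f(B)\le5\delta U(B)$. Each draw
  increases the expected sum of the squared group errors by this variance. So the final
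  expectation is at most $10\delta M=10\xi^3M$. By Markov's inequality, the first claim fails with
  probability at most $1/4$.

  For fixed $j$, the difference in the second claim is a martingale with total variance at most
  $\sum_Bf(B)\le qM$. By the Kolmogorov--Doob maximal inequality, its absolute value ever exceeds
  $4q\sqrt M$ with probability at most $1/(16q)$. There are at most $4q$ values of $j$.
\end{proof}

\subsection{Finding a Plan}

Let $s_0=1+O(\delta)$ be the value fixed in the next proof. A \emph{plan} is a partition of
${\bf T}$ into blocks, each with a pattern $\pi$ and an entry $j\ge0$ such that
\begin{equation}
  \label{eq:entry}
  \delta j+\varphi(\pi)\le s_0+\xi .
\end{equation}
Since $g\delta\le\varphi(\pi)$ and $s_0+\xi\le2$, all landings are at most $3q$.

The \emph{deficit} of value $j$ at layer $\ell$ is the number of blocks with entry $j$ and
$a\le\ell$, minus the sum of the probabilities of landing at $j$ over the blocks with
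$b+2<\ell$. Define
\begin{align*}
  n_j&=4\delta^2M+2+4q\sqrt M\qquad(1\le j\le3q),\\
  n_0&=n_1+M+40\xi M .
\end{align*}

\begin{lemma}
  \label{lem:plan}
  If the original tasks have a feasible partition onto $M$ processors of speed $1$, then one can
  find in polynomial time a plan in which the deficit of each value $j$ never exceeds $n_j+2$.
\end{lemma}
\begin{proof}
  {\bf Existence.} Take the shapes given by Lemmas~\ref{lem:round} and~\ref{lem:complete}. For
  each processor, choose a residue modulo $q^2$, and cut the layers $1,\ldots,L-2$ into blocks after
  every layer with this residue. Avoid the at most $2q$ residues of layers with
  $U(\X_\ell)\ge\delta$. By always choosing a least used residue among the allowed ones, we use each
  residue at most $2\delta^2M+1$ times.

  The layer just before a block has utilization below $\delta$. By Eq.~\eqref{eq:u}, the values
  $u(\sigma_i)$ overestimate the utilization of a prefix of the block by at most $4\delta$. Emptying
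  the shapes outside the block does not increase any $\varphi_\ell$. So Eq.~\eqref{eq:test} implies
  that every block satisfies Eq.~\eqref{eq:block} for a fixed value $s=s_0=1+O(\delta)$.

  Start all counters at zero, and process the blocks in the order of their last layers. Each block
  takes the counter of its processor as its entry and then advances it. Whenever the total error on a
  processor since its last reset (or since the start) exceeds $\xi$, reset its counter to zero and begin
  a new group. Thus $\delta j$ exceeds the utilization of the earlier blocks by at most $\xi$, and
  Eq.~\eqref{eq:entry} holds. Fix an outcome that satisfies both claims of Lemma~\ref{lem:random}.

  At most $M+40\xi M$ blocks are first on their processor or follow a reset, and they have entry $0$.
  Every other block with entry $j$ and $a\le\ell$ has a predecessor that landed at $j$ and ends at a cut
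  $b<\ell$. At most $4\delta^2M+2$ predecessors have $b\in\{\ell-2,\ell-1\}$. The others have $b+2<\ell$
  and are covered by the second claim. So the deficit of $j$ is always at most $n_j$.

  {\bf Algorithm.} A \emph{kind} is a pattern together with an entry that satisfies
  Eq.~\eqref{eq:entry}. Only a constant number of kinds have a given layer in their interval $[a,b+2]$.
  Since $f(B)$ is affine in $U(B)$, the deficits depend only on the number of blocks and the total
  utilization of each kind.

  For the computation, round all utilizations up to multiples of $\delta/N$. This changes each deficit by
  less than $1$. Also round the small execution times of layer $\ell$ up to multiples of
  $\gamma q^\ell/N$.

  A dynamic program goes through the tasks layer by layer and assigns each task to a kind whose interval
  $[a,b]$ contains its layer. When a kind begins, it guesses the number $n\le M$ of its blocks, and it
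  assigns no tasks to the kind if $n=0$. For each current kind, it stores $n$ and the rounded utilization.
  For the current layer, it also stores the numbers of large tasks of the kind by class and execution time,
  and the rounded totals of its small tasks by class. Finally, it stores the $3q+1$ rounded deficits, which
  are multiples of $1/(5N)$. So a state is a constant number of values from polynomial ranges.

  At each layer $\ell$, the program checks the following.
  \begin{itemize}
  \item The large tasks of each kind match $n$ copies of its singles, and each of its small tasks has a pool.
  \item The rounded total for a pool with execution time $C$ is in
    $[n(C-4\gamma q^\ell),\,n(C-2\gamma q^\ell)]$.
  \item The rounded deficit of each $j$ is at most $n_j+1$.
  \end{itemize}
  The plan constructed above passes these checks, by the bounds on the slacks in Lemma~\ref{lem:complete}.

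  Given any accepted assignment, distribute the small tasks of each pool among the $n$ blocks, always
  choosing a least loaded one. The true average load is in $[C-5\gamma q^\ell,C-2\gamma q^\ell]$, and the
  loads differ by at most $\gamma q^\ell$. So every slack is in $[0,6\gamma q^\ell]$, and we obtain the
  required plan.
\end{proof}

\subsection{Executing the Plan}

\begin{theorem}
  \label{thm:extra}
  Fix $\epsilon>0$ and one of the policies FP and EDF. There is a randomized polynomial-time algorithm with
  the following guarantee. If an arbitrary-deadline task set has a feasible partition onto $M$ processors of
  speed $1$, then, with probability at least $1/2$, the algorithm returns a partition onto at most
  $(1+\epsilon)M$ processors. Every partition that it returns is feasible at speed $1+\epsilon$.
\end{theorem}
\begin{proof}
  Compute the plan of Lemma~\ref{lem:plan}. For each $j$, provide $\lceil n_j+2+4q\sqrt M\rceil$ empty
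  processors with counter $j$. For $\ell=1,\ldots,L+1$, do the following.
  \begin{enumerate}
  \item Release each processor whose current block has $b+3=\ell$, and advance its counter at random. If the
    total error of its blocks is now below $-\xi$, retire the processor with its tasks, and replace it by an
    empty processor with the same counter.
  \item Assign each block with $a=\ell$ to a free processor whose counter equals the entry of the block. If
    there is none, open an empty processor with this counter.
  \end{enumerate}
  A free processor with counter $j$ has utilization at most $\delta j+\xi$. By Eq.~\eqref{eq:entry}, every block
  therefore satisfies Eq.~\eqref{eq:block} with $s=s_0+2\xi$. By Lemmas~\ref{lem:sound} and~\ref{lem:round}, the
  partition is feasible at speed $1+O(\xi)$.

  Apply Lemma~\ref{lem:random} with one group per processor. Under its first claim, at most $40\xi M$ processors
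  are retired. Under its second claim, the initial processors with counter $j$ and those released with counter $j$
  always suffice for the blocks with entry $j$. So Step 2 never opens a processor. With probability at least $1/2$,
  we thus use at most
  \[
  M+80\xi M+(3q+1)(4\delta^2M+8q\sqrt M+5)
  \]
  processors. If $M\ge q^5$, this is $(1+O(\xi))M$, and the theorem follows for large $q$.

  If $M<q^5$, we instead assign the tasks directly to the $M$ processors by a dynamic program, with the rounding used
  in Lemma~\ref{lem:plan}. For each processor, it stores the last three shapes, the last three rounded prefix
  utilizations, and the counts and rounded totals of the current layer. It checks fitting and Eq.~\eqref{eq:test} with
  $s=1+O(\delta)$. The rounding adds at most $\delta$ to each prefix utilization and at most $\gamma q^\ell$ to each
  pool. So the program succeeds by Lemma~\ref{lem:complete}, and its output is feasible at speed $1+O(\delta)$ by
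  Lemma~\ref{lem:sound}. It takes polynomial time because $M$ is bounded by a constant.
\end{proof}

The additional speed in Theorem~\ref{thm:extra} is necessary for EDF. At speed $1$, minimizing the number of processors
has no asymptotic PTAS unless ${\cal P}={\cal NP}$, even for constrained deadlines \cite{CBCB18}.

\section{Concluding Remarks}
\label{sec:conclusion}

We have shown that the best partition of an arbitrary-deadline sporadic task system can be approached to any fixed
accuracy, under fixed priorities as well as under EDF. On exactly $M$ processors, speed $1+\epsilon$ can be achieved in
polynomial time unless the deadlines are extremely widely spread, and in quasi-polynomial time in every case. In
particular, no constant factor above $1$ is ${\cal NP}$-hard to achieve against the best partition, unless all of
${\cal NP}$ can be solved in quasi-polynomial time. With $(1+\epsilon)M$ processors, randomized polynomial time suffices
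for all inputs.

One case remains open. We have not obtained polynomial time on exactly $M$ processors when
$\log(D_{\max}/D_{\min})$ grows faster than $2^{O(\log^{1/3}|I|)}$. Moreover, the exponents of our algorithms grow very
quickly with $1/\epsilon$. The results therefore determine what can be approximated, but they do not replace greedy
partitioning in practice.

\end{document}
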